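\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\ths}{\theta^\star}

\begin{document}

\title{Minimum-norm interpolators:\\ A speed limit for multiple descent, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The risk of an interpolating estimator can rise and fall several times as data are added. Known cases of this multiple descent come from solving particular models. This paper determines all the shapes that can occur in noisy linear regression with Gaussian data. Write the risk as $\sigma^2/\cos^2\varphi$, where $\sigma^2$ is the noise variance. For every norm, every covariance and every signal, passing from $n$ to $n'>n$ samples changes the angle $\varphi$ of the minimum-norm interpolator by at most $\arccos\sqrt{n/n'}$, up to an error of order $n^{-1/4}$ that does not depend on the dimension. Conversely, every curve that respects this limit is the limiting risk curve of the minimum $\ell_1$-norm interpolator under some correlated Gaussian design.

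In particular, the classical double-descent peak is the narrowest peak possible, while $\ell_1$ risk curves can be nowhere differentiable. Both directions rest on a finite-sample description of the risk and the distribution of the interpolator through one scalar equation. We also show that the number of descents is unbounded already for isotropic features, at every signal-to-noise ratio.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A basic task of learning theory is to say how the test error of a method responds to the amount of data. The traditional expectation is that it decreases. Estimators that fit noisy training data exactly behave differently: their risk can grow with the sample size, blow up, and come down again \citep{belkin,hastie}. These estimators matter because optimization methods run to convergence often select the interpolator of smallest norm, with the norm set by the algorithm \citep{gunasekar}.

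For the Euclidean norm the interpolator has a closed form, and its risk is well understood \citep{bartlett,hastie,cheng}. \citet{liwei} showed that other norms bring new behavior. For isotropic Gaussian features they computed the limiting risk of the minimum $\ell_1$-norm interpolator, and proved that it can descend twice within the over-parameterized regime. They conjectured that a risk formula exists for correlated features as well, and asked for a finite-sample distributional theory.

\subsection{Motivation: which risk curves are possible?}

Multiple descent has been found in many models, each time by computing the risk of that model. Such computations show that certain shapes occur, but they do not rule any shape out. Can a well-chosen norm or covariance make the risk jump? Can it make a peak thinner than that of least squares, or fit arbitrarily many tall peaks between $n$ and $2n$ samples? If an interpolator is nearly optimal at one sample size, how bad can it be with twice as much data?

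We answer these questions by identifying the full set of risk curves. It is described by a single inequality.

\subsection{Main results and insights}

\paragraph{Models.}
Fix a noise level $\sigma>0$. We observe independent samples
\begin{equation}\label{eq:model}
y_i=\ip{x_i}{\ths}+\sigma\xi_i,\qquad x_i\sim\mathcal N(0,\Sigma),\qquad \xi_i\sim\mathcal N(0,1),\qquad 1\le i\le n,
\end{equation}
with $\xi_i$ independent of $x_i$. An \emph{instance} consists of a dimension $p$, a covariance $\Sigma\succ0$, a signal $\ths\in\R^p$ and a norm $\|\cdot\|$ on $\R^p$. For $n<p$, a minimum-norm interpolator is any
\begin{equation}\label{eq:mni}
\hth_n\in\arg\min\big\{\|\theta\|:\ \ip{x_i}{\theta}=y_i\ \text{ for } 1\le i\le n\big\}.
\end{equation}
The out-of-sample risk of $\theta$ and its \emph{risk angle} are
\[
\Risk(\theta)=\sigma^2+|\Sigma^{1/2}(\theta-\ths)|^2,\qquad
\varphi(\theta)=\arccos\frac{\sigma}{\sqrt{\Risk(\theta)}} .
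\]
Thus $\varphi=0$ means optimal prediction, and $\varphi$ approaches $\pi/2$ as the risk blows up.

A risk curve is obtained by fixing the instance and varying $n$. The curves of \citet{liwei}, drawn against $p/n$, are of this kind: after their features are multiplied by $\sqrt n$, neither the design distribution nor the signal depends on $n$. Let $I\subset(0,\infty)$ be an interval. We call $R:I\to[\sigma^2,\infty]$ the \emph{limiting risk curve} of a sequence of instances, indexed by $N$, if for every $s\in I$ the dimension eventually exceeds $sN$ and
\[
\Risk\big(\hth_{\lfloor sN\rfloor}\big)\to R(s)\quad\text{in probability as }N\to\infty .
\]
By Theorem~\ref{thm:risk} below, the choice among minimizers does not matter.

\paragraph{Main findings: the set of all risk curves.}
For $0<s\le s'$ put
\[
\dd(s,s')=\dd(s',s)=\arccos\sqrt{s/s'} .
\]
This is a metric, since it is the angle between the indicators of $[0,s]$ and $[0,s']$ in $L^2$.

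\begin{theorem}[Shape of the risk curve]\label{thm:shape}
For a function $R:I\to[\sigma^2,\infty]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is the limiting risk curve of some sequence of instances.
\item[(b)] $R$ is the limiting risk curve of a sequence of instances in which the norm is $\ell_1$ and $\ths$ has one non-zero entry.
\item[(c)] For all $s<s'$ in $I$,
\begin{equation}\label{eq:law}
\bigg|\arccos\frac{\sigma}{\sqrt{R(s)}}-\arccos\frac{\sigma}{\sqrt{R(s')}}\bigg|\ \le\ \arccos\sqrt{\frac{s}{s'}} .
\end{equation}
\end{enumerate}
\end{theorem}

We refer to \eqref{eq:law} as the \emph{speed limit}. It holds in finite samples with an explicit error (Theorem~\ref{thm:speed}), and it also governs the Lasso and other convex penalized methods (Section~\ref{sec:penalized}).

The designs in part (b) are strongly correlated. Our second finding concerns the isotropic model of \citet{liwei}. There the design has independent $\mathcal N(0,1/n)$ entries, $n/p\to\delta\in(0,1)$, and the entries of $\ths$ are independent copies of $\sqrt\delta\,B$. The signal-to-noise ratio is $\E B^2/\sigma^2$. Let $R_B(\delta)$ be the limiting risk of the minimum $\ell_1$-norm interpolator.

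\begin{theorem}[Any number of descents under isotropic design]\label{thm:iso}
For every $k\ge1$ and every positive signal-to-noise ratio, there are a law of $B$ with that ratio and $k$ non-zero atoms, and numbers $1>\delta_0>\delta_1>\dots>\delta_{2k+1}>0$, such that
\[
R_B(\delta_0)>R_B(\delta_1)<R_B(\delta_2)>\dots<R_B(\delta_{2k})>R_B(\delta_{2k+1}).
\]
Thus the risk descends at least $k+1$ times as $p/n$ grows from $1$ to $\infty$.
\end{theorem}

\paragraph{Geometric implications and insights.}
The speed limit says that the risk angle is $1$-Lipschitz for the metric $\dd$. A $1$-Lipschitz function on a subset of $I$ extends to all of $I$, and truncation to $[0,\pi/2]$ preserves this property. By Theorem~\ref{thm:shape}, each bound below is therefore attained by the $\ell_1$ norm.

\begin{itemize}
\item \emph{The classical peak is the narrowest.} If $R(s_0)=\infty$, then
\[
R(s)\ge\sigma^2\,\frac{\max(s,s_0)}{|s-s_0|}\qquad\text{for all }s\neq s_0 .
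\]
The right-hand side is the familiar double-descent curve of minimum $\ell_2$-norm least squares with $s_0N$ isotropic features and no signal.

\item \emph{Benign overfitting degrades gradually.} If $R(s_0)=\sigma^2$, then $R(s)\le\sigma^2\max(s/s_0,\,s_0/s)$. Doubling or halving the data at most doubles the risk.

\item \emph{Tall oscillations need room.} Take two risk levels whose angles differ by $\Delta\in(0,\pi/2)$. If $R$ passes from one to the other $k$ times within $[s,s']$, then $s'/s\ge(\cos\Delta)^{-2k}$.

\item \emph{Small oscillations are unrestricted.} We have $\dd(s,s')^2\ge\frac12\min\{1,\log(s'/s)\}$ for $s<s'$. So the risk angle can be $\pi/4$ plus a small multiple of the Weierstrass function $\sum_{k\ge0}2^{-k}\cos(4^k\log s)$. The resulting $\ell_1$ risk curve is nowhere differentiable, and is monotone on no interval.
\end{itemize}

\subsection{A glimpse of the technical approach}

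We treat the label noise as one more Gaussian feature. Each $\theta$ then becomes a ray in $\R^{p+1}$, and $\varphi(\theta)$ is the angle between this ray and the noise axis. The balls of the norm become a growing family of convex cones, and the interpolator is the first ray at which these cones meet the kernel of a Gaussian matrix.

Gordon's inequality shows that this ray is distributed nearly as the projection of a Gaussian vector onto the cone of statistical dimension about $n$. Such arguments usually need curvature from the regularizer or from the covariance. On rays, the unit sphere supplies the curvature, so no assumption is needed. The speed limit then follows from an elementary inequality between projections onto nested cones.

For the converse, we place one group of features at each of finitely many prescribed points of the curve, and scale the groups so that the $\ell_1$ norm prefers the $j$-th group at the $j$-th sample size. The scales solve a system of linear inequalities. We solve it by the recursive construction behind the theorem of \citet{afriat} on revealed preference, and the speed limit is exactly the condition that lets the recursion proceed.

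\subsection{Other related works}

\paragraph{Multiple descent.}
For Euclidean interpolation, additional peaks arise from anisotropic covariances \citep{nakkiran}, from kernels \citep{liang}, and from the zero pattern of the design \citep{huang}. The work closest in aim to Theorem~\ref{thm:shape} is that of \citet{chen}, who choose feature distributions so that the $\ell_2$ risk rises or falls in a prescribed pattern as features are added. We prescribe the values of the curve as samples are added, and we determine which prescriptions are feasible. We are not aware of an earlier constraint on risk curves that holds for all norms.

\paragraph{General minimum-norm solutions.}
\citet{koehler} give sufficient conditions for benign overfitting under any norm, and \citet{wang} find the sharp rate for isotropic $\ell_1$ interpolation. Recent upper bounds and sufficient conditions cover non-Gaussian data \citep{barzilai,adamczak}. Exact limits are known when $p/n$ converges, for separable regularizers \citep{varma} and in particular for $\ell_r$ norms with isotropic features \citep{kur}. Our construction uses a known device: many weak features can absorb residuals at almost no cost in risk \citep{bartlett,koehler}.

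\paragraph{Exact high-dimensional asymptotics.}
The proof of Theorem~\ref{thm:risk} follows the Gaussian min-max method \citep{gordon,stojnic,thrampoulidis}. We test against a set of atypical points, as \citet{miolane} and \citet{celentano} do for the Lasso. \citet{han} treats least squares under general convex constraints, and the statistical dimension is due to \citet{amelunxen}. Our addition to this method is the formulation on rays, whose error is uniform over all instances, including those at a peak.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and $a_+=\max(a,0)$. Vectors in $\R^{p+1}$ are written $w=(w_0,\bar w)$ with $w_0\in\R$ and $\bar w\in\R^p$. We use two standard facts about a $1$-Lipschitz function of a standard Gaussian vector. Its variance is at most $1$, and it falls below its mean by $u$ or more with probability at most $e^{-u^2/2}$.

\section{Risk characterization for minimum-norm interpolators}

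\subsection{Modelling assumptions}

We assume \eqref{eq:model} and nothing else. In particular, $p/n$, the condition number of $\Sigma$ and the size of $\ths$ are arbitrary. Let $X$ be the $n\times p$ design matrix, and put
\[
Z=[\,\xi,\ X\Sigma^{-1/2}\,]\in\R^{n\times(p+1)},\qquad
w(\theta)=\big(\sigma,\ \Sigma^{1/2}(\ths-\theta)\big)\in\R^{p+1}.
\]
Then $Z$ has independent standard Gaussian entries, and
\[
y-X\theta=Zw(\theta),\qquad |w(\theta)|^2=\Risk(\theta),\qquad \cos\varphi(\theta)=\sigma/|w(\theta)| .
\]
The direction $w(\theta)/|w(\theta)|$ determines $\theta$.

\subsection{Risk characterization}

Let $g=(0,\bar g)$ with $\bar g\sim\mathcal N(0,I_p)$. For $c\ge0$, let $\Pi_c$ be the Euclidean projection of $g$ onto the closed convex cone
\[
\{\lambda w(\theta):\ \lambda\ge0,\ \|\theta\|\le c\}.
\]
For real $n\in[1,p)$, choose $c(n)$ to solve the equation
\begin{equation}\label{eq:fixed}
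\E|\Pi_{c(n)}|^2=n .
\end{equation}
Define $W_n=\Pi_{c(n)}/\sqrt n$, and define $\varphi_n\in[0,\pi/2]$ by
\begin{equation}\label{eq:phin}
\cos^2\varphi_n=\E W_{n,0}^2,\qquad \sin^2\varphi_n=\E|\bar W_n|^2 .
\end{equation}
Lemma~\ref{lem:cone} shows that \eqref{eq:fixed} has a solution, and that $W_n$ does not depend on which solution is chosen.

\begin{theorem}[Risk and distribution of the interpolator]\label{thm:risk}
Consider any instance, any integer $1\le n<p$ and any $t\ge1$.
\begin{enumerate}
\item[(a)] With probability at least $1-4e^{-2t^2}$, every solution of \eqref{eq:mni} satisfies
\[
|\varphi(\hth_n)-\varphi_n|\le50\sqrt t\,n^{-1/4}.
\]
\item[(b)] Let $h:\R^{p+1}\to\R$ be $1$-Lipschitz. With probability at least $1-2e^{-2t^2}$, every solution of \eqref{eq:mni} satisfies
\[
\bigg|h\bigg(\frac{w(\hth_n)}{|w(\hth_n)|}\bigg)-\E h(W_n)\bigg|\le20\sqrt t\,n^{-1/4}.
\]
\end{enumerate}
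\end{theorem}

The predicted risk is thus $\sigma^2/\cos^2\varphi_n$. For example, with the $\ell_2$ norm, $\Sigma=I_p$ and $\ths=0$, the cones are circular and $\sin^2\varphi_n=n/p$. This gives the known value $\sigma^2/(1-n/p)$. With the $\ell_1$ norm, part (a) is a risk formula for correlated designs, and part (b) is a finite-sample distributional statement. These address the two questions of \citet{liwei} recalled in the introduction.

\paragraph{The speed limit in finite samples.}
The deterministic angles obey the speed limit exactly.

\begin{theorem}[Speed limit]\label{thm:speed}
For every instance and all real $1\le n<n'<p$, we have $|\varphi_n-\varphi_{n'}|\le\dd(n,n')$. Hence, for integers $n<n'$ and $t\ge1$, with probability at least $1-8e^{-2t^2}$,
\[
|\varphi(\hth_n)-\varphi(\hth_{n'})|\le\arccos\sqrt{n/n'}+100\sqrt t\,n^{-1/4}.
\]
\end{theorem}

One consequence concerns validation. If $k=\lceil\sqrt n\rceil$ samples are held out, the held-out mean squared error of $\hth_{n-k}$ is its risk times an independent $\chi^2_k/k$ variable. By Theorem~\ref{thm:speed}, it estimates $\Risk(\hth_n)$ with relative error $O_{\Pp}(n^{-1/4})$. This is uniform over all instances in which $\varphi_n$ is bounded away from $\pi/2$.

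Rough curves require a signal. When the labels are pure noise, the fraction of the risk that is in excess of $\sigma^2$ changes at most in proportion to the sample size.

\begin{proposition}[Pure noise]\label{prop:noise}
If $\ths=0$, then for every norm, every $\Sigma$ and all $1\le n<n'<p$,
\[
\frac{n}{n'}\le\frac{\sin^2\varphi_{n'}}{\sin^2\varphi_n}\le\frac{n'}{n}.
\]
\end{proposition}

\paragraph{Comparisons with ridgeless regression.}
Euclidean curves are far more rigid than $\ell_1$ curves. Let $\lambda_j$ be the eigenvalues of $\Sigma$, and let $\theta_j$ be the coordinates of $\ths$ in its eigenbasis. Put $m_j=\lambda_j/(\lambda_j+\kappa)$, with $\kappa$ chosen so that $\sum_jm_j=n$. The deterministic equivalent of \citet{hastie} and \citet{cheng} reads
\[
\frac{\sigma^2}{R}=\frac{1-e}{1+b},\qquad e=\frac1n\sum_jm_j^2,\qquad b=\frac1{\sigma^2}\sum_j(1-m_j)^2\lambda_j\theta_j^2 .
\]
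Differentiation gives $|de/d\log n|\le2$ and $|db/d\log n|\le2b/(1-e)$. So $\sigma^2/R$ is $3$-Lipschitz in $\log n$, whatever the covariance and the signal. By contrast, Theorem~\ref{thm:shape} shows that the $\ell_1$ norm produces every curve that any norm can produce.

\subsection{Connections to penalized least squares}\label{sec:penalized}

Consider an estimator
\begin{equation}\label{eq:F}
\hth_n\in\arg\min_\theta F\big(\theta,\,|y-X\theta|\big),
\end{equation}
where $F$ does not depend on $n$ and is of one of two types.
\begin{itemize}
\item \emph{Interpolation:} $F(\theta,0)=\|\theta\|$, and $F(\theta,\rho)=\infty$ for $\rho>0$. This is \eqref{eq:mni}.
\item \emph{Penalization:} $F:\R^p\times[0,\infty)\to[0,\infty)$ is continuous, convex, non-decreasing in $\rho$, and zero only at the origin. The Lasso, the square-root Lasso and ridge regression with a fixed tuning parameter are examples.
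\end{itemize}
Theorems~\ref{thm:risk} and~\ref{thm:speed} hold for penalization as well, with no restriction relating $n$ and $p$, once $\Pi_c$ is defined as in Section~\ref{sec:tool}. We prove both cases together.

\section{Key analysis}

\subsection{Key analysis tool: nested cones}\label{sec:tool}

For $c\ge0$, the set $K_c=\{(\theta,\rho):F(\theta,\rho)\le c\}$ is compact and convex. Put
\[
S_c=\bigg\{\frac{(w(\theta),\rho)}{|w(\theta)|}:(\theta,\rho)\in K_c\bigg\},\qquad
C_c=\{\lambda z:\lambda\ge0,\ z\in S_c\}.
\]
Then $C_c$ is a closed convex cone that increases with $c$, and $S_c$ is its part where $|w|=1$. Define
\[
V(w,\rho)=\ip gw+\rho,\qquad \Psi_c=\max_{S_c}V,\qquad \psi(c)=\E\Psi_c .
\]
Let $(\Pi_c,\rho_c)$ be the maximizer of $V(w,\rho)-|w|^2/2$ over $C_c$, and let $D(c)=\E|\Pi_c|^2$. For interpolation we always have $\rho=0$, and $\Pi_c$ is the projection used in \eqref{eq:fixed}.

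\begin{lemma}\label{lem:cone}
The following hold for all $0\le c\le c'$.
\begin{enumerate}
\item[(i)] $V(w,\rho)\le\ip{\Pi_c}{w}$ on $C_c$, with equality at $(\Pi_c,\rho_c)$. Also $|\Pi_c|=(\Psi_c)_+$, and if $\Psi_c>0$ then $(\Pi_c,\rho_c)/\Psi_c$ maximizes $V$ on $S_c$. Both $\Psi_c$ and $\Pi_c$ are $1$-Lipschitz functions of $g$.
\item[(ii)] $\ip{\Pi_c}{\Pi_{c'}}\ge|\Pi_c|^2$. In particular $\E|\Pi_{c'}-\Pi_c|^2\le D(c')-D(c)$.
\item[(iii)] For any two points $(w,\rho)$ and $(w',\rho')$ of $S_c$,
\begin{equation}\label{eq:mid}
V(w,\rho)+V(w',\rho')\le(\Psi_c)_+\Big(2-\tfrac14|w-w'|^2\Big).
\end{equation}
\item[(iv)] $\psi$ and $D$ are continuous and non-decreasing, with $\psi\ge0$ and $\psi^2\le D\le\psi^2+1$. Moreover $D(0)\le1/2$. As $c\to\infty$, $D(c)$ tends to $p$ for interpolation and to $\infty$ for penalization.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is the optimality condition for a concave function on a cone. The second follows by maximizing along each ray. The function $\Psi_c$ is a maximum of $1$-Lipschitz functions of $g$. Applying the first claim at two vectors $g$ and $\tilde g$ gives $|\Pi_c-\tilde\Pi_c|^2\le\ip{g-\tilde g}{\Pi_c-\tilde\Pi_c}$, so $\Pi_c$ is $1$-Lipschitz.

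(ii) Since $C_c\subset C_{c'}$, part (i) gives $|\Pi_c|^2=V(\Pi_c,\rho_c)\le\ip{\Pi_{c'}}{\Pi_c}$.

(iii) The sum of the two points lies in $C_c$, so the left-hand side is at most $(\Psi_c)_+|w+w'|$. Now use $|w+w'|=(4-|w-w'|^2)^{1/2}\le2-\frac14|w-w'|^2$.

(iv) By convexity, $K_c\subset K_{c'}\subset(c'/c)K_c$ for $c>0$, and $K_c$ shrinks to $K_0=\{0\}$ as $c\downarrow0$. So $\Psi_c$ is continuous and non-decreasing in $c$, and the same holds for $\psi$ and $D$ by dominated convergence. The variable $\Psi_0$ is a centered Gaussian with variance at most $1$, which gives $\psi\ge0$ and $D(0)\le1/2$. Jensen's inequality and $\mathrm{Var}(\Psi_c)\le1$ give $\psi^2\le D\le\psi^2+1$. For interpolation, $\Psi_c\uparrow|g|$ as $c\to\infty$. For penalization, $K_c$ eventually contains $(0,\rho)$ for any given $\rho$, so $\Psi_c\uparrow\infty$.
\end{proof}

The link between these cones and the data is the following form of the min-max inequality of \citet{gordon}.

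\begin{lemma}[Gordon]\label{lem:gordon}
Let $S$ be a non-empty compact set of pairs $(w,\rho)$ with $|w|=1$, and let $\omega=\E\max_SV$. Then
\begin{align}
\E\min_{(w,\rho)\in S}\big(|Zw|-\rho\big)&\ge\sqrt n-\omega-2,\label{eq:G1}\\
\E\min_{|v|=1}\ \max_{(w,\rho)\in S}\big(\ip v{Zw}+\rho\big)&\ge\omega-\sqrt n-1 .\label{eq:G2}
\end{align}
\end{lemma}

Indeed, Gordon's inequality says that for unit vectors $v$ and $w$, an expected min-max can only decrease when $\ip v{Zw}$ is replaced by $\ip{g'}v+\ip{g''}w$. Here $g'\in\R^n$ and $g''\in\R^{p+1}$ are independent standard Gaussian vectors. The lemma follows because $\sqrt n-1\le\E|g'|\le\sqrt n$, and because replacing $g''$ by $g$ changes $\omega$ by at most $1$.

Inequality \eqref{eq:G2} shows that the estimator lies in a cone only slightly larger than $C_{c(n)}$. Inequalities \eqref{eq:mid} and \eqref{eq:G1} then exclude the points of that cone that do not resemble $W_n$. This proves Theorem~\ref{thm:risk}, and the details are in Appendix~\ref{app:risk}.

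\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Since $D$ is non-decreasing, $c(n)<c(n')$. Lemma~\ref{lem:cone}(ii), the Cauchy--Schwarz inequality and \eqref{eq:phin} give
\[
\sqrt{\frac n{n'}}\le\E\ip{W_n}{W_{n'}}\le\cos\varphi_n\cos\varphi_{n'}+\sin\varphi_n\sin\varphi_{n'}=\cos(\varphi_n-\varphi_{n'}).
\]
This is the first claim. The second follows from Theorem~\ref{thm:risk}(a) at $n$ and at $n'$.
\end{proof}

\subsection{Analysis ingredients for the risk curve}\label{sec:construction}

\paragraph{Roadmap of the proof of Theorem~\ref{thm:shape}.}
Clearly (b) implies (a). Under (a), Theorem~\ref{thm:risk} shows that $\varphi_{\lfloor sN\rfloor}$ converges to $\arccos(\sigma/\sqrt{R(s)})$, so (c) follows from Theorem~\ref{thm:speed}. The remaining implication comes from the next result.

\begin{proposition}[Realizing a curve]\label{prop:realize}
Let $0<s_-<s_+<\infty$ and $\varepsilon\in(0,1)$. Let $\vartheta:[s_-,s_+]\to[0,\pi/2]$ be $1$-Lipschitz for $\dd$. There is a constant $K$ such that, for all large $N$, some instance with the $\ell_1$ norm, a one-sparse signal and $s_+N<p\le KN$ satisfies
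\[
|\varphi_{\lfloor sN\rfloor}-\vartheta(s)|\le4\varepsilon\qquad\text{for all }s\in[s_-,s_+].
\]
\end{proposition}

Given (c), apply the proposition to $\vartheta=\arccos(\sigma/\sqrt R)$ on compact intervals that exhaust $I$, with $\varepsilon\to0$. Letting the interval and $\varepsilon$ change slowly enough with $N$, and applying Theorem~\ref{thm:risk}, gives (b). We now prove the proposition. By rescaling $\ths$ we may take $\sigma=1$.

\subsubsection{Step 1: prices from the speed limit}

Choose $s_1<\dots<s_J$ in $[s_-,s_+]$ so that every point of the interval is within $\dd$-distance $\varepsilon$ of some $s_j$. For $1\le j\le J$ put
\[
\vartheta_j=(1-\varepsilon)\vartheta(s_j)\in[0,\pi/2),\qquad a_j=\tan\vartheta_j,\qquad b_j=\frac{\sqrt{s_j}}{\cos\vartheta_j},
\]
and put $a_0=b_0=0$. For $1\le j\le J$ and $0\le k\le J$ define
\[
\ell_j(k)=b_k-\sqrt{s_j}\,(\cos\vartheta_j+a_k\sin\vartheta_j).
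\]
We have $\ell_j(0)<0$, and for $k\ge1$,
\[
\ell_j(k)=\frac{\sqrt{s_k}-\sqrt{s_j}\cos(\vartheta_j-\vartheta_k)}{\cos\vartheta_k}.
\]
Hence $\ell_j(j)=0$. For $1\le k<j$, the speed limit gives $|\vartheta_j-\vartheta_k|<\dd(s_k,s_j)$, which says precisely that $\ell_j(k)<0$.

Set $\pi_0=0$. For $j=1,\dots,J$ in turn, first choose $\pi_j\ge0$ so large that $\pi_j\ge\pi_k+\beta_k\ell_k(j)$ for $1\le k<j$. Then choose $\beta_j>0$ so large that $\pi_k\ge\pi_j+\beta_j\ell_j(k)$ for $0\le k<j$, which is possible because $\ell_j(k)<0$. Finally put $q_k=1+\eta\pi_k$ and $\nu_j=\eta\beta_j$, with $\eta>0$ small. Then $q_k\ge q_0=1$, and
\begin{equation}\label{eq:afriat}
q_k\ge q_j+\nu_j\ell_j(k),\qquad \nu_j\sqrt{s_j}\,\big(1+\max_ka_k\big)\le1
\end{equation}
for all $1\le j\le J$ and $0\le k\le J$. Let $L=\max_j(\sqrt{s_j}+q_j/\nu_j)$.

\subsubsection{Step 2: the design}

Fix a small $\gamma>0$. Below, constants in $O(\cdot)$ depend only on the quantities of Step 1, and $o_{\Pp}(\cdot)$ refers to $N\to\infty$. Take $M\ge L/\gamma$, and take $A$ large, with $A^2\ge2\max_jb_j/\gamma^2$. For a standard Gaussian variable $G$, let $\mu_r=\E(|G|-A)_+^r$. The bound $\E(|G|-x)_+\le\Pp(|G|>x)/x$ gives
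\begin{equation}\label{eq:mu}
\mu_2=2\int_A^\infty\E(|G|-x)_+\,dx\le\frac{2\mu_1}{A}.
\end{equation}
Put $m=\lceil\gamma^2N/\mu_2\rceil$.

There is one feature with index $\alpha=0$, and one for each triple $\alpha=(k,i,\pm)$ with $1\le k\le J$ and $1\le i\le m$. Write $k(\alpha)$ for the first entry of $\alpha$, with $k(0)=0$. Using independent standard Gaussian variables $\zeta,\zeta',\zeta_1,\dots,\zeta_m$ and $(\zeta_\alpha)_{\alpha\ne0}$, define
\begin{equation}\label{eq:design}
x_0=M\zeta,\qquad
x_{(k,i,\pm)}=\frac1{q_k}\Big(M\zeta+a_k\zeta'\pm\frac{\sqrt N}{A}\,b_k\zeta_i+\frac1N\zeta_{(k,i,\pm)}\Big).
\end{equation}
Let $\ths$ be the indicator of feature $0$, so that $y=M\zeta+\xi$. The covariance is non-singular. The dimension $p=1+2Jm$ is proportional to $N$, and it exceeds $s_+N$ when $A$ is large.

Given $\theta$, put $\lambda_\alpha=\theta_\alpha/q_{k(\alpha)}$ and
\[
T=\sum_\alpha\lambda_\alpha,\qquad \Lambda=\sum_\alpha|\lambda_\alpha|,\qquad
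a=\sum_\alpha\lambda_\alpha a_{k(\alpha)},\qquad b=\sum_\alpha|\lambda_\alpha|\,b_{k(\alpha)} .
\]
The coefficients of $y-\ip x\theta$ on $\xi$, $\zeta$, $\zeta'$, $(\zeta_i)$ and $(\zeta_\alpha)$ form the vector
\begin{equation}\label{eq:wvec}
w=\Big(1,\ M(1-T),\ -a,\ u,\ -\tfrac1N(\lambda_\alpha)_{\alpha\neq0}\Big),\qquad\text{where } u\in\R^m,\quad \|u\|_1\le\frac{\sqrt N}{A}\,b .
\end{equation}
This is the image of $w(\theta)$ under a linear isometry that fixes the first coordinate. We may therefore compute $\ip g{w(\theta)}$ by pairing \eqref{eq:wvec} with a standard Gaussian vector whose first coordinate is set to zero.

Let $G\in\R^m$ be the block of that Gaussian vector paired with $u$, and let $v_i=\mathrm{sign}(G_i)(|G_i|-A)_+$. By the law of large numbers,
\begin{equation}\label{eq:lln}
|v|^2/N\to\gamma^2,\qquad \|v\|_1/N\to\gamma^2\mu_1/\mu_2\qquad\text{in probability}.
\end{equation}

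\subsubsection{Step 3: an upper bound at level $q_j$}

Suppose $\|\theta\|_1=\sum_\alpha|\lambda_\alpha|q_{k(\alpha)}\le q_j$. We apply the first inequality in \eqref{eq:afriat}. We then replace $|\lambda_\alpha|$ by $\lambda_\alpha$ in the terms involving $\vartheta_j$, which costs at most $\Lambda-T$ by the second inequality. This gives
\begin{align*}
q_j&\ge q_j\Lambda+\nu_j\Big[b-\sqrt{s_j}\sum_\alpha|\lambda_\alpha|\big(\cos\vartheta_j+a_{k(\alpha)}\sin\vartheta_j\big)\Big]\\
&\ge q_j\Lambda-(\Lambda-T)+\nu_j\Big[b-\sqrt{s_j}\,(T\cos\vartheta_j+a\sin\vartheta_j)\Big].
\end{align*}
Since $q_j\ge1$ and $\Lambda\ge T$, we have $q_j\Lambda-(\Lambda-T)\ge q_jT$. Therefore
\[
b\le\sqrt{s_j}\,(\cos\vartheta_j+a\sin\vartheta_j)+L|1-T|\le(\sqrt{s_j}+\gamma)\,|w| .
\]
The last step uses $\sqrt{1+a^2}\le|w|$ and $M|1-T|\le|w|$.

Because $|G_i-v_i|\le A$, we have $\ip Gu\le A\|u\|_1+|v||u|\le\sqrt N\,b+|v||w|$. The second and third coordinates of \eqref{eq:wvec} contribute $O_{\Pp}(1)|w|$ to $\ip gw$. The last block contributes at most $q_j/N$ times the largest modulus of $p$ standard Gaussian variables. These bounds are uniform in $\theta$, and $|w|\ge1$. By \eqref{eq:lln},
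\begin{equation}\label{eq:upper}
\Psi_{q_j}\le\sqrt N\,\big(\sqrt{s_j}+2\gamma+o_{\Pp}(1)\big).
\end{equation}

\subsubsection{Step 4: a near-maximizer, and the conclusion}

Use only the features of group $j$. For each $i$, give weight $\lambda_\alpha=|v_i|/\|v\|_1$ to one of $\alpha=(j,i,+)$ and $\alpha=(j,i,-)$, with the sign chosen so that
\[
u=\frac{\sqrt N}{A}\,b_j\,\frac{v}{\|v\|_1}.
\]
Then $\|\theta\|_1=q_j$, $T=1$, $a=a_j$ and $\ip Gu\ge\sqrt N\,b_j$. By \eqref{eq:lln} and \eqref{eq:mu},
\[
|u|\to\frac{b_j\mu_2}{A\gamma\mu_1}\le\frac{2b_j}{A^2\gamma}\le\gamma .
\]
So $w$ is within $\gamma+o_{\Pp}(1)$ of $(1,0,-a_j,0,0)$, a vector of length $1/\cos\vartheta_j$. With probability tending to one, the unit vector $w'=w/|w|$ therefore satisfies
\[
\ip g{w'}\ge\sqrt N\,\big(\sqrt{s_j}-O(\gamma)\big),\qquad
(w'_0,|\bar w'|)=(\cos\vartheta_j,\sin\vartheta_j)+O(\gamma).
\]

Let $n_j=D(q_j)$. The first bound, \eqref{eq:upper} and $\mathrm{Var}(\Psi_{q_j})\le1$ show that $\sqrt{n_j/N}=\sqrt{s_j}+O(\gamma)$ for large $N$. By \eqref{eq:mid}, the maximizer $\Pi_{q_j}/\Psi_{q_j}$ is within $O(\sqrt\gamma)$ of $w'$ with probability tending to one. The same then holds for $W_{n_j}$. The variables $W_{n_j,0}$ and $|\bar W_{n_j}|$ have variance at most $1/n_j$, so $\varphi_{n_j}=\vartheta_j+O(\sqrt\gamma)$ for large $N$.

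Given $s$, choose $j$ with $\dd(s,s_j)\le\varepsilon$. By Theorem~\ref{thm:speed},
\begin{align*}
|\varphi_{\lfloor sN\rfloor}-\vartheta(s)|
&\le\dd(\lfloor sN\rfloor,n_j)+|\varphi_{n_j}-\vartheta_j|+|\vartheta_j-\vartheta(s_j)|+\dd(s_j,s)\\
&\le\Big(2+\frac\pi2\Big)\varepsilon+O(\sqrt\gamma)+o(1),
\end{align*}
uniformly in $s$. For small $\gamma$ and large $N$ this is at most $4\varepsilon$, which proves Proposition~\ref{prop:realize}. \qed

\section{Discussion}

\paragraph{Adding features instead of samples.}
There is no analogous constraint when groups of correlated features are added. Given finitely many curves that satisfy \eqref{eq:law}, build one block of features \eqref{eq:design} for each, with a common $\zeta$ and a common large $M$. Keep feature $0$ only in the first block, and multiply block $l$ by $N^l$.

Consider the model containing the first $l$ blocks, at level $q_jN^{-l}$. The earlier blocks change $w$ by $O(N^{-1/2})$ and change $\ip gw$ by $o_{\Pp}(1)$, so Steps 3 and 4 are unaffected. The $l$-th model therefore follows the $l$-th curve. In particular, at a fixed sample size, any finite sequence of risks in $[\sigma^2,\infty)$ is approximated by nested $\ell_1$ models.

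\paragraph{Bounded signals and well-conditioned designs.}
In Proposition~\ref{prop:realize}, the signal-to-noise ratio $M^2$ and the ratio $p/N$ grow as $\varepsilon\to0$, and the covariance is badly conditioned. Proposition~\ref{prop:noise} shows that the set of curves does shrink when the signal is removed. We do not know the exact set of curves for a given signal-to-noise ratio, or for the $\ell_1$ norm with isotropic features. Also, the error in Theorem~\ref{thm:risk} is additive in the angle, so the theorem does not resolve excess risks below order $\sigma^2n^{-1/2}$.

\paragraph{Beyond Gaussian design.}
All our results assume Gaussian data. Gaussianity enters the speed limit only through Lemma~\ref{lem:gordon} and concentration, so it is natural to ask for which other designs the limit persists. Theorem~\ref{thm:risk} cannot extend without some restriction: \citet{barzilai} show that $\ell_1$ interpolation with Rademacher features departs from its Gaussian behavior when $p$ is exponentially large in $n$.

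\appendix

\section{Proof of Theorem~\ref{thm:risk}}\label{app:risk}

We prove part (b) first, for both types of estimator in \eqref{eq:F}. Put $r=20\sqrt t\,n^{-1/4}$. Since $\E|W_n|\le1$, the claim is trivial if $r\ge2$. So we assume $r<2$, which implies $n>10^4$. By Lemma~\ref{lem:cone}(iv),
\[
\sqrt n-1\le\psi(c(n))\le\sqrt n .
\]

Choose $b>c(n)$ with $\psi(b)=\sqrt n+1+2t$, if such a level exists. If it does not, the estimator is an interpolator. In that case we set $b=\infty$, and let $S_\infty$ be the closed hemisphere $\{(w,0):|w|=1,\ w_0\ge0\}$. Then $\Psi_\infty=|g|=\lim_c\Psi_c$, and \eqref{eq:mid} remains valid. In both cases $\psi(b)\le\sqrt n+1+2t$.

\paragraph{Step 1: the estimator lies at level $b$.}
We claim that, with probability at least $1-e^{-2t^2}$, every minimizer satisfies
\begin{equation}\label{eq:inS}
\frac{\big(w(\hth_n),\,|Zw(\hth_n)|\big)}{|w(\hth_n)|}\in S_b .
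\end{equation}
If $b=\infty$, this holds almost surely, because $X$ has rank $n$. Let $b<\infty$. The min-max in \eqref{eq:G2} with $S=S_b$ is a $1$-Lipschitz function of $Z$ with mean at least $2t$. So it is positive with probability at least $1-e^{-2t^2}$.

On this event, suppose that no $(\theta,\rho)\in K_b$ has $|Zw(\theta)|\le\rho$. By the minimax theorem, some $v$ with $|v|\le1$ satisfies $\ip v{Zw(\theta)}+\rho<0$ on all of $K_b$. Since $\rho\ge0$, the vector $v$ is non-zero, and the inequality persists when $v$ is scaled up to unit length. Dividing by $|w(\theta)|$ contradicts the positivity of the min-max.

So such a pair $(\theta,\rho)$ exists. As $F$ is non-decreasing in $\rho$, the minimum in \eqref{eq:F} is at most $b$. This gives \eqref{eq:inS}.

\paragraph{Step 2: atypical points have small width.}
Consider the compact set
\[
S=\{(w,\rho)\in S_b:\ |h(w)-\E h(W_n)|\ge r\},
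\]
which we may assume is non-empty. By Chebyshev's inequality, with probability at least $2/3$ we have simultaneously
\[
\Psi_b\le\sqrt n+6t,\qquad |\Psi_{c(n)}-\sqrt n|\le4,\qquad |h(W_n)-\E h(W_n)|\le3/\sqrt n .
\]
On this event, let $(w',\rho')\in S_{c(n)}\subset S_b$ be the maximizer of $V$ given by Lemma~\ref{lem:cone}(i). Then $W_n=w'\,\Psi_{c(n)}/\sqrt n$, so $|w'-W_n|\le4/\sqrt n$ and
\[
|h(w')-\E h(W_n)|\le7/\sqrt n\le r/2 .
\]
Every $(w,\rho)\in S$ thus has $|w-w'|\ge r/2$. Since $\sqrt n\,r^2/16=25t$, inequality \eqref{eq:mid} gives
\[
V(w,\rho)\le(\sqrt n+6t)\Big(2-\frac{r^2}{16}\Big)-(\sqrt n-4)\le\sqrt n-9t .
\]
So $\max_SV\le\sqrt n-9t$ with probability at least $2/3$. This maximum has variance at most $1$, and therefore $\E\max_SV\le\sqrt n-7t$.

\paragraph{Step 3: conclusion.}
By \eqref{eq:G1}, $\min_S(|Zw|-\rho)$ has mean at least $5t$. It is $1$-Lipschitz in $Z$, so it is positive with probability at least $1-e^{-2t^2}$. The point in \eqref{eq:inS} has $|Zw|=\rho$, so on this event it lies outside $S$. This proves part (b).

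For part (a), apply part (b) to $h(w)=w_0$ and to $h(w)=|\bar w|$. In both cases $h(W_n)$ is non-negative with variance at most $1/n$. So the two means are within $n^{-1/2}$ of $\cos\varphi_n$ and $\sin\varphi_n$, respectively. Hence the points of the unit circle at angles $\varphi(\hth_n)$ and $\varphi_n$ are at distance at most $\sqrt2\,(r+n^{-1/2})$. An arc is at most $\pi/2$ times its chord, and $21\pi/\sqrt2<50$. \qed

\section{Proof of Proposition~\ref{prop:noise}}

Write $\Pi_{c(n)}=(a,b)$ and $\Pi_{c(n')}=(a',b')$, with $a,a'\ge0$ and $b,b'\in\R^p$. Since $\ths=0$, we have $D(0)=0$, so $c(n)>0$. Put $\kappa=c(n')/c(n)$. By homogeneity of the norm, $(a,\kappa b)$ lies in the cone at level $c(n')$, and $(\kappa a',b')$ lies in the cone at level $c(n)$.

Lemma~\ref{lem:cone}(i) gives $\ip{\bar g}b=|\Pi_{c(n)}|^2$ and $\ip{\bar g}{b'}=|\Pi_{c(n')}|^2$. Applied to the two points above, it gives
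\[
\kappa\big(|\Pi_{c(n)}|^2-\ip b{b'}\big)\le aa',\qquad
|\Pi_{c(n')}|^2-\ip b{b'}\le\kappa\,aa' .
\]
Let $E=\E|b|^2=n\sin^2\varphi_n$ and $E'=\E|b'|^2=n'\sin^2\varphi_{n'}$. Both are positive. Put $Q=\sqrt{(n-E)(n'-E')}$. Taking expectations and using the Cauchy--Schwarz inequality,
\[
\kappa\big(n-\sqrt{EE'}\big)\le Q,\qquad 0\le n'-\sqrt{EE'}\le\kappa Q .
\]
It follows that $(n-\sqrt{EE'})(n'-\sqrt{EE'})\le Q^2$; this is trivial if the first factor is negative. With $x=\sqrt{E'/E}$, the inequality rearranges to $(x-1)(nx-n')\le0$. So $1\le x\le n'/n$, and $\sin^2\varphi_{n'}/\sin^2\varphi_n=x^2n/n'$ lies in $[n/n',\,n'/n]$. \qed

\section{Proof of Theorem~\ref{thm:iso}}

Let $G$ be standard Gaussian and independent of $B$. Let $\eta(x;\alpha)=\mathrm{sign}(x)(|x|-\alpha)_+$, and put $r(x,\alpha)=\E[(\eta(x+G;\alpha)-x)^2]$. We use Theorem 2 of \citet{liwei}. It states that if $0<\E B^2<\infty$, then $R_B(\delta)=\tau^2$, where $(\tau,\alpha)$ is the unique solution of
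\begin{equation}\label{eq:LW}
\tau^2=\sigma^2+\frac{\tau^2}{\delta}\,\E\,r\big(\sqrt\delta B/\tau,\ \alpha\big),\qquad
\delta=\Pp\big(|\sqrt\delta B/\tau+G|>\alpha\big).
\end{equation}
For $B=0$ we define $R_B$ by the same system. Its solution is then explicit and unique, by the first inequality in \eqref{eq:soft} below.

We use these standard properties of soft thresholding, for $\alpha>0$:
\begin{equation}\label{eq:soft}
r(0,\alpha)<\Pp(|G|>\alpha),\qquad
\partial_xr(x,\alpha)=2x\,\Pp(|x+G|\le\alpha),\qquad
r(x,\alpha)\le1+\alpha^2 .
\end{equation}
Also, $r(0,\alpha)$ is decreasing, and $r(0,\alpha)\sim2\alpha^{-2}\,\Pp(|G|>\alpha)$ as $\alpha\to\infty$.

\begin{lemma}\label{lem:small}
If $B$ is bounded, then $R_B(\delta)\to\sigma^2+\E B^2$ as $\delta\to0$, and $R_B(\delta)>\sigma^2+\E B^2$ for all small $\delta$.
\end{lemma}

\begin{proof}
Since $\tau\ge\sigma$, we have $|\sqrt\delta B/\tau|\le x_*$ for some constant $x_*=O(\sqrt\delta)$. The second equation in \eqref{eq:LW} gives
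\[
\Pp(|G|>\alpha)\le\delta\le\Pp(|G|>\alpha-x_*).
\]
So $\alpha\to\infty$ and $\alpha^2=O(\log(1/\delta))$. Hence $\alpha x_*\to0$, and both probabilities are asymptotic to $\delta$. By \eqref{eq:soft}, $r(x,\alpha)=r(0,\alpha)+x^2(1-O(\delta))$ for $|x|\le x_*$. The first equation in \eqref{eq:LW} becomes
\[
\tau^2\big(1-r(0,\alpha)/\delta\big)=\sigma^2+(1-O(\delta))\,\E B^2 .
\]
The ratio $r(0,\alpha)/\delta\sim2/\alpha^2$ tends to zero, but more slowly than $\delta$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $B$ be bounded with $\Pp(B=0)>0$, and let $e>0$. Obtain $B_\epsilon$ by moving mass $\epsilon$ from $0$ to the point $\sqrt{e/\epsilon}$. Then $\E B_\epsilon^2=\E B^2+e$, and $R_{B_\epsilon}(\delta)\to R_B(\delta)$ as $\epsilon\to0$, for each fixed $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $(\tau_\epsilon,\alpha_\epsilon)$ solve \eqref{eq:LW} for $B_\epsilon$, and define $\alpha_0>0$ by $\Pp(|G|>\alpha_0)=\delta$. With $x_*$ the bound for $B$ used above, the second equation gives
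\[
\alpha_\epsilon\ge\alpha_0,\qquad \delta\le\epsilon+\Pp(|G|>\alpha_\epsilon-x_*).
\]
So $\alpha_\epsilon$ stays bounded. By \eqref{eq:soft}, $r(x,\alpha_\epsilon)\le r(0,\alpha_0)+x^2$ and $r(0,\alpha_0)<\delta$. The first equation then gives
\[
\tau_\epsilon^2\big(1-r(0,\alpha_0)/\delta\big)\le\sigma^2+\E B^2+e,
\]
so $\tau_\epsilon$ stays bounded as well. Since $r\le1+\alpha_\epsilon^2$, the moved mass changes each equation by $O(\epsilon)$. Every limit point of $(\tau_\epsilon,\alpha_\epsilon)$ therefore solves the system for $B$, and uniqueness gives the claim.
\end{proof}

We now prove the theorem. Let $ke$ be the required value of $\E B^2$. We show by induction on $j=0,\dots,k$ that there is a law $B_j$ with the following properties:
\begin{itemize}
\item $B_j$ has an atom at zero, has $j$ non-zero atoms, and satisfies $\E B_j^2=je$;
\item there are $\delta_0>\dots>\delta_{2j}$ at which $R_{B_j}$ alternates as in the theorem;
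\item $R_{B_j}(\delta_{2j})>\sigma^2+je$.
\end{itemize}
For $j=0$, take $B_0=0$ and use Lemma~\ref{lem:small}.

Given $B_j$, Lemma~\ref{lem:small} provides $\delta_{2j+1}<\delta_{2j}$ with
\[
R_{B_j}(\delta_{2j+1})<\min\big\{R_{B_j}(\delta_{2j}),\ \sigma^2+(j+1)e\big\}.
\]
If $j=k$, this finishes the proof. Otherwise let $B_{j+1}=(B_j)_\epsilon$. By Lemma~\ref{lem:rare}, for small $\epsilon$ the alternation at $\delta_0,\dots,\delta_{2j+1}$ persists, and $R_{B_{j+1}}(\delta_{2j+1})<\sigma^2+(j+1)e$. Lemma~\ref{lem:small}, applied to $B_{j+1}$, then provides $\delta_{2j+2}<\delta_{2j+1}$ with
\[
R_{B_{j+1}}(\delta_{2j+2})>\sigma^2+(j+1)e>R_{B_{j+1}}(\delta_{2j+1}).
\]
This completes the induction. \qed

\end{document}
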